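\documentclass[final,3p,times]{elsarticle}
\biboptions{sort}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\begin{frontmatter}
\title{The Moduli, Morse Index and Jacobi Fields of Superminimal Surfaces of Arbitrary Genus}
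\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every compact Riemann surface of genus $g$ and every $d\ge C(m)(g+1)$, we prove that the linearly full superminimal maps of area $4\pi d$ into $S^{2m}$ form a nonempty normal variety of pure dimension $2d+m^2(1-g)$. This settles the higher-genus dimension conjecture. An analogous dimension formula holds in complex projective spaces. Outside a subvariety whose codimension grows linearly with the degree, we compute the Morse index and nullity and show that all Jacobi fields are integrable.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

This paper deals with the moduli, Morse index and Jacobi fields of superminimal surfaces of arbitrary genus. A harmonic map from a compact Riemann surface $\Sigma$ to $\CP^n$ is \emph{superminimal}, or isotropic, if it belongs to the harmonic sequence generated by a holomorphic curve, its \emph{directrix}. A map to the unit sphere $S^{2m}$ is superminimal if its composition with $S^{2m}\to\mathbb RP^{2m}\subset\CP^{2m}$ is. These maps are branched minimal immersions, and they are the projections of horizontal holomorphic curves in a twistor space \cite{Barbosa,Calabi,EellsWood}. They include all harmonic two-spheres in these targets, and they exist in every genus \cite{Bryant}. We ask how many parameters they depend on, how unstable they are, and whether their Jacobi fields come from actual deformations.

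Bolton--Woodward conjectured that the linearly full harmonic maps $S^2\to S^{2m}$ of area $4\pi d$ form a space of complex dimension $2d+m^2$, and Fern\'andez proved this \cite{Fernandez}. In genus $g$, the Riemann--Roch count is $2d+m^2(1-g)$. For the target $S^4$ and large $d$, Chi--Mo showed that all components of the space of superminimal maps, full or not, have dimension between $2d-4g+4$ and $2d-g+4$ \cite{ChiMo}. Chi found a component attaining the lower value in certain degrees \cite{Chi}. Caniato recently constructed high-dimensional families in every genus, and conjectured that the space of linearly full maps has pure dimension for all large $d$ \cite[Conjecture~1.2]{Caniato}.

For the second variation, Montiel--Urbano computed the area index and nullity of superminimal immersions into $S^4$ and $\CP^2$ \cite{MontielUrbano}. Index estimates in higher codimension are due to Eells--Wood and Oliver for $\CP^n$ \cite{EellsWood,Oliver}, and to Karpukhin and Ball--Madnick for $S^{2m}$ \cite{BallMadnick,Karpukhin}. Lemaire--Wood proved that all Jacobi fields along harmonic two-spheres in $\CP^2$ are integrable, and found non-integrable ones along non-full two-spheres in $S^4$ \cite{LemaireWood02,LemaireWood09}. Cui--Huang obtained the exact index and nullity, together with integrability, for the two-spheres of constant curvature in $\CP^n$ \cite{CuiHuang}.

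We answer the three questions on every compact Riemann surface, in large degree and, for the last two, at a general point of every component of the moduli space. No genericity is assumed of the conformal structure.

Let $\Sigma$ have genus $g$ and canonical bundle $K$. For the target $S^{2m}$, let $\cM$ be the space of twistor lifts of linearly full superminimal maps of area $4\pi d$. The maps themselves form two copies of $\cM$, exchanged by the antipodal map. Put $n\coloneqq2m$ and
\[
 e\coloneqq4d,\qquad \chi\coloneqq2d+m^2(1-g),\qquad
 \iota\coloneqq2(m-1)d+\tbinom m2(g-1).
\]
For the target $\CP^n$ and $0<k<n$, let $\cM$ be the space of $k$-th Gauss transforms of linearly full holomorphic curves whose associated curves of orders $k-1$ and $k$ have given degrees $d_{k-1}$ and $d_k$. Put $e\coloneqq d_{k-1}+d_k$ and
\[
 \begin{aligned}
 \chi&\coloneqq(2k+1-n)d_{k-1}+(n+1-2k)d_k+\bigl(n+2k(n-k)\bigr)(1-g),\\
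 \iota&\coloneqq kd_k+(n-k)d_{k-1}+k(n-k)(g-1).
 \end{aligned}
\]
In the following theorems, $C$ is a positive constant depending only on $n$.

\begin{thm}
\label{thm:sphere}
Let the target be $S^{2m}$. If $d\ge C(g+1)$, then $\cM$ is nonempty and is a normal local complete intersection of pure complex dimension $2d+m^2(1-g)$.
\end{thm}

\begin{thm}
\label{thm:projective}
Let the target be $\CP^n$. If $e\ge C(g+1)$ and $\cM$ is nonempty, then $\cM$ is a normal local complete intersection of pure complex dimension $\chi$.
\end{thm}

The lower bound on the degree must grow at least linearly in $g$; see Section~\ref{subsec:dimension}. We write $\Ind$ and $\Nul$ for the real index and nullity of the energy, and put $b\coloneqq\sum_{j=2}^{n+1}h^0(K^j)$.

\begin{thm}
\label{thm:index}
For either target, the following statements hold.
\begin{enumerate}
\item[(a)] In every degree, each map $\phi$ in $\cM$ satisfies
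\[
 2\iota-2b\le\Ind(\phi)\le2\iota,\qquad 2\chi\le\Nul(\phi)\le2\chi+4b.
\]
\item[(b)] If $e\ge C(g+1)$, then outside a closed subvariety of codimension at least $e/C$ in $\cM$,
\[
 \Ind(\phi)=2\iota,\qquad \Nul(\phi)=2\chi,
\]
and every Jacobi field is integrable through superminimal maps. If such a $\phi$ is an immersion, then its area index is $2\iota$, its normal nullity is $2\chi+6g-6$, and every normal Jacobi field is integrable.
\end{enumerate}
\end{thm}

Thus a general member of any component for $S^{2m}$ has index $(m-1)\bigl(4d+m(g-1)\bigr)$. When $g=0$, one has $b=0$, and the proofs need no degree restriction and no exceptional set. For the Veronese sequence they give the area index $2k(n-k)(n+1)$ and normal nullity $2(n-1)(n+3)$ of \cite{CuiHuang}.

The main difficulty is that obstructions to deformation do occur in positive genus. We show that an obstruction is a scalar differential operator, of order at most $n-1$, which satisfies the same local conditions as the operator annihilating the directrix. Its leading coefficient is a holomorphic differential. Certain collisions of ramification points force this differential to vanish, and a family of obstructed curves of too large a dimension would contain too many such collisions. The local conditions are points of the adelic Grassmannian of Wilson and Cannings--Holland \cite{CanningsHolland,Wilson}. The degeneration is in the spirit of Mori's bend-and-break and of the use of the Wronski map by Eisenbud--Harris \cite{EisenbudHarris}.

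Section~\ref{sec:preliminaries} describes the twistor spaces and the local conditions. Section~\ref{sec:Jacobi} rewrites the second variation and reduces the obstructions to scalar operators. Section~\ref{sec:main} bounds the obstructed locus and deduces the three theorems. Lemmas~\ref{lem:orders}--\ref{lem:limits} are proved in \ref{app:lattices}.

\section{Preliminaries}
\label{sec:preliminaries}

This section collects the facts on horizontal curves and on spaces of meromorphic germs that are used later. Put $N\coloneqq n+1$ and $V\coloneqq\C^N$. Primes denote derivatives in a local holomorphic coordinate $z$.

In the \emph{projective case}, $X$ is the manifold of flags $V_k\subset V_{k+1}\subset V$ with $\dim V_i=i$, and $\fg\coloneqq\mathfrak{sl}(V)$. In the \emph{spherical case}, $n=2m$, $k=m$ and $\fg\coloneqq\mathfrak{so}(V)$. Then $X$ consists of the flags in which $V_m$ is isotropic for the standard bilinear form $(\cdot,\cdot)$ and $V_{m+1}$ is its annihilator.

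Using Hermitian complements, put
\[
 \cE_{-1}\coloneqq V_k,\qquad \cE_0\coloneqq V_{k+1}\cap V_k^\perp,\qquad \cE_1\coloneqq V_{k+1}^\perp.
\]
Let $\fg_a\subset\fg$ consist of the elements mapping each $\cE_i$ into $\cE_{i+a}$. The sums $\cF^a\coloneqq\bigoplus_{i\le a}\fg_i$ are holomorphic subbundles of the trivial bundle $\fg$, and $TX=\fg/\cF^0$. The trace form identifies the dual of $\fg/\cF^a$ with $\cF^{-a-1}$. We use the same letters for pullbacks to $\Sigma$.

A holomorphic map $\psi:\Sigma\to X$ is \emph{horizontal} if $\partial V_k\subset K\otimes V_{k+1}$. It is \emph{full} if the spaces $V_k(x)$ have zero intersection and the spaces $V_{k+1}(x)$ span $V$. A full horizontal map is part of the osculating flag $V_1\subset\dots\subset V_n$ of a unique linearly full holomorphic curve. The line $\cE_0$, or its real unit section in the spherical case, is then a linearly full superminimal map $\phi$. All such maps arise in this way, up to the antipodal map \cite{Barbosa,Calabi,EellsWood}. So $\cM$ is the space of full horizontal maps with $\deg V_k=-d_{k-1}$ and $\deg V_{k+1}=-d_k$. In the spherical case $d_{m-1}=d_m=2d$.

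A holomorphic section of $\cF^{-2}$ is constant and vanishes on every $V_{k+1}(x)$. Hence $H^0(\cF^{-2})=0$ for a full map. Serre duality and Riemann--Roch give
\[
 H^1(K\otimes\fg/\cF^1)=0,\qquad h^0(K\otimes\fg/\cF^1)=\iota,\qquad h^0(\psi^*TX)-h^1(\psi^*TX)=\chi+\iota.
\]
Horizontality is therefore the vanishing of a section of a vector bundle of rank $\iota$ on the scheme of full holomorphic maps. This defines $\cM$ as a scheme. The linearized equation is the operator induced by $\partial$,
\[
 \Theta:H^0(\fg/\cF^0)\longrightarrow H^0(K\otimes\fg/\cF^1).
\]
We call $\psi$ \emph{unobstructed} if $H^1(\psi^*TX)=0$ and $\Theta$ is onto. This is a Zariski open condition.

Near $\psi$, the scheme of holomorphic maps is cut out by $h^1(\psi^*TX)$ equations in a smooth space of dimension $h^0(\psi^*TX)$ \cite[Sections~I.2 and~II.1]{Kollar}. We obtain the following lemma.

\begin{lem}[Expected dimension]
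\label{lem:expected}
Every component of $\cM$ has dimension at least $\chi$. If equality always holds, then $\cM$ is a local complete intersection. At an unobstructed point, $\cM$ is smooth of dimension $\chi$, with tangent space $\ker\Theta$.
\end{lem}

In the spherical case we also use pure spinors \cite{Chevalley}. Take a basis $\epsilon_0,\epsilon_i,\bar\epsilon_i$, $1\le i\le m$, whose only nonzero products are $(\epsilon_0,\epsilon_0)=(\epsilon_i,\bar\epsilon_i)=1$. An open cell of $X$ consists of the planes with basis
\begin{equation}
\label{eq:cell}
 v_i=\epsilon_i+a_i\epsilon_0+\sum_j\bigl(t_{ij}-\tfrac12a_ia_j\bigr)\bar\epsilon_j,\qquad t_{ij}=-t_{ji}.
\end{equation}
The Pl\"ucker line bundle of $X$ is the square of the spinor line bundle. The sections of the latter are spanned by the principal Pfaffians of the skew matrix obtained by bordering $(t_{ij})$ with $(a_i)$. If $w_1,\dots,w_m$ span a fixed isotropic plane, then the Pl\"ucker section $\det\bigl((v_i,w_j)\bigr)$ is the square of a spinor section.

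We turn to the local conditions. Let $\cO$ be the ring of holomorphic germs at $z=0$. A \emph{lattice} is a complex vector space $W$ of meromorphic germs such that $z^M\cO\subset W$ and $\dim W/z^M\cO=M$ for large $M$. It need not be an $\cO$-module. The orders of its nonzero elements form a set $S(W)=\{s_0<s_1<\cdots\}$ with $s_a\le a$, and $s_a=a$ for large $a$. Put
\[
 |W|\coloneqq\sum_a(a-s_a),\qquad \alpha(W)\coloneqq-s_0,\qquad \beta(W)\coloneqq\min\{a:s_a=a\}.
\]
Then
\[
 z^{\beta(W)}\cO\subset W\subset z^{-\alpha(W)}\cO,\qquad \beta(W)-1\notin S(W),\qquad 0\le\alpha(W),\beta(W)\le|W|.
\]
The annihilator $W^\circ$ for the residue pairing is a lattice with $S(W^\circ)=\{-1-s:s\notin S(W)\}$. Hence $|W^\circ|=|W|$, $\alpha(W^\circ)=\beta(W)$ and $W^{\circ\circ}=W$. The same notions apply to germs of sections of a line bundle.

Differential operators are allowed to have meromorphic coefficients. For a monic operator $F=\partial^a+F_1\partial^{a-1}+F_2\partial^{a-2}+\cdots$, put
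\[
 \kappa(F)\coloneqq F_2-\tfrac12F_1^2-\tfrac a2F_1'.
\]

\begin{lem}[Operators between lattices]
\label{lem:orders}
Let $W^\pm$ be lattices, and let $E=q\partial^\nu+\cdots$ have order $\nu$ and satisfy $EW^-\subset W^+$. Then $q$ is holomorphic. If $q(0)\ne0$, then $S(W^+)+\nu\subset S(W^-)$, and the indicial roots of $E$ are the $\nu$ remaining elements of $S(W^-)$. In this case
\begin{equation}
\label{eq:forbidden}
 \alpha(W^+)+\beta(W^-)\ne\nu+1.
\end{equation}
\end{lem}

\begin{lem}[Two operators determine the weight]
\label{lem:weight}
If monic operators $D$ and $E$ of orders $N>\nu$ both map $W^-$ into $W^+$, then
\[
 \kappa(D)-\kappa(E)+\frac{N-\nu}2\cdot\frac{|W^+|+|W^-|}{z^2}\in\cO.
\]
\end{lem}

This is a version of the formula expressing a KP potential as the second logarithmic derivative of a tau function \cite{SegalWilson}.

\begin{lem}[Limits of lattices]
\label{lem:limits}
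For $t=1,2,\dots$, let $W_{t,x}$ be lattices at the points $x$ of a disc $\Delta$, trivial outside a finite set which tends to $0$. Suppose that $\sum_x\alpha(W_{t,x})=\alpha_*$ and $\sum_x\beta(W_{t,x})=\beta_*$ for all $t$. Let $W_t$ be the space of meromorphic functions on $\Delta$ with germs in these lattices. After passing to a subsequence, there is a lattice $W$ at $0$ such that:
\begin{enumerate}
\item[(i)] $\alpha(W)\le\alpha_*$ and $\beta(W)\le\beta_*$;
\item[(ii)] if $w_t\in W_t$ converge locally uniformly on $\Delta\setminus\{0\}$, then the limit belongs to $W$;
\item[(iii)] every Laurent polynomial in $W$ is such a limit.
\end{enumerate}
\end{lem}

\section{The Jacobi operator}
\label{sec:Jacobi}

Fix $\psi\in\cM$, with projection $\phi$. We first express the second variation of $\phi$ through $\Theta$, and then describe the obstructions in terms of the directrix.

\subsection{The Jacobi operator in twistor coefficients}

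Since $\psi$ is horizontal and holomorphic, the trivial connection on $\fg$ is
\[
 \partial_z=\nabla_z+\mathsf A,\qquad \partial_{\bar z}=\nabla_{\bar z}-\mathsf A^*,\qquad \mathsf A\coloneqq\operatorname{ad}A_z.
\]
Here $\nabla$ is unitary and preserves the grading, and $A=A_z\,\dd z$ takes values in $\fg_1$. Flatness gives
\begin{equation}
\label{eq:flat}
 \nabla_{\bar z}A_z=0,\qquad [\nabla_z,\nabla_{\bar z}]=[\mathsf A,\mathsf A^*].
\end{equation}
The complexified pullback of the tangent bundle of the target is $\fg_1\oplus\fg_{-1}$, with Levi-Civita connection $\nabla$, and $A$ represents $\partial\phi$. Real vector fields along $\phi$ have the form $\xi-\xi^*$ with $\xi\in\Gamma(\fg_1)$. By the Micallef--Moore formula \cite{MicallefMoore}, the Hermitian extension of the Hessian of the energy is a positive multiple of
\[
 Q(\xi)\coloneqq\|\nabla_{\bar z}\xi\|^2-\|\mathsf A\xi\|^2,
\]
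where the norms are the conformally invariant $L^2$ norms of one-forms. The summands $\fg_{\pm1}$ are $Q$-orthogonal and conjugate. So $\Ind(\phi)$ and $\Nul(\phi)$ are twice the complex index and nullity of $Q$ on $\Gamma(\fg_1)$.

Identify $\fg/\cF^0$ with $\fg_1\oplus\fg_2$, and $\fg/\cF^1$ with $\fg_2$. For a smooth section $\sigma=\xi+\eta$ of $\fg_1\oplus\fg_2$,
\[
 \bar\partial\sigma=(\nabla_{\bar z}\xi-\mathsf A^*\eta+\nabla_{\bar z}\eta)\,\dd\bar z,\qquad
 \Theta\sigma=(\nabla_z\eta+\mathsf A\xi)\,\dd z.
\]

\begin{prop}[The second variation]
\label{prop:hessian}
For all smooth $\xi$ and $\eta$, one has $Q(\xi)=\|\bar\partial\sigma\|^2-\|\Theta\sigma\|^2$. For each $\xi$, one can choose $\eta$ so that $\Theta\sigma$ is holomorphic and depends linearly on $\xi$.
\end{prop}

\begin{proof}
The mixed terms on the right are $-2\operatorname{Re}\int\partial_{\bar z}\langle\mathsf A\xi,\eta\rangle=0$, by \eqref{eq:flat}. The terms quadratic in $\eta$ are
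\[
 \|\mathsf A^*\eta\|^2+\|\nabla_{\bar z}\eta\|^2-\|\nabla_z\eta\|^2=\|\mathsf A\eta\|^2=0,
\]
again by \eqref{eq:flat}, and because $\fg_3=0$. The second assertion follows from the Hodge decomposition $\Omega^{1,0}(\fg_2)=H^0(K\otimes\fg_2)\oplus\nabla^{1,0}\Gamma(\fg_2)$.
\end{proof}

\subsection{Reduction to scalar operators}
\label{subsec:scalar}

Write the directrix as a meromorphic section $f$ of $V\otimes L$, and let $U$ be the $N$-dimensional space spanned by its components. Let $e_0<\dots<e_n$ be the orders of the elements of $U$ at a point $x$. Twisting the line bundle $L$ by a divisor, we normalize $e_k=k$ at every point. Let $D:L\to L\otimes K^N$ be the monic operator of order $N$ annihilating $U$.

Recall that the Wronskian of germs of orders $c_0,\dots,c_{i-1}$ has order at least $\sum(c_a-a)$, with equality when the $c_a$ are distinct. In particular, $D$ lowers orders by at most $N$. Define
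\[
 W_x^-\coloneqq U+z^k\cO,\qquad W_x^+\coloneqq DW_x^-.
\]
These are lattices; variation of constants shows that $W_x^+$ contains all germs of large order. Their order sets are
\[
 S(W_x^-)=\{e_0,\dots,e_{k-1}\}\cup[k,\infty),\qquad S(W_x^+)+N=S(W_x^-)\setminus\{e_0,\dots,e_n\}.
\]
Hence $|W_x^-|=\sum_{a<k}(a-e_a)$ and $|W_x^+|=\sum_{a>k}(e_a-a)$.

Let $P^\pm\coloneqq\sum_x|W_x^\pm|\,x$ have degrees $r_\pm$ and defining sections $\tau_\pm$. For $0\le i\le N$, put
\begin{equation}
\label{eq:Psi}
 B_i\coloneqq\cO(P^-)\otimes L^i\otimes K^{i(i-1)/2},\qquad
 \Psi_i\coloneqq\tau_-\,f\wedge f'\wedge\dots\wedge f^{(i-1)}.
\end{equation}
Each $\Psi_i$ is a holomorphic section of $B_i\otimes\bigwedge^iV$, and $\Psi_N$ is a constant multiple of $\tau_+$. Consequently
\begin{equation}
\label{eq:degrees}
 \deg B_i=\frac{(N-i)r_-+ir_+}{N}-i(N-i)(g-1).
\end{equation}
The sections $\Psi_k$ and $\Psi_{k+1}$ vanish nowhere, so $\deg B_k=d_{k-1}$ and $\deg B_{k+1}=d_k$. Solving for $r_\pm$ gives
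\[
 \begin{aligned}
 r_-&=(k+1)d_{k-1}-kd_k+k(k+1)(g-1),\\
 r_+&=(n-k+1)d_k-(n-k)d_{k-1}+(n-k)(n-k+1)(g-1).
 \end{aligned}
\]

In the spherical case, $(f^{(m)},f^{(m)})$ trivializes $L^2\otimes K^{2m}$. In a suitable local frame of $L$, therefore,
\begin{equation}
\label{eq:Gram}
 (f^{(a)},f^{(c)})=\delta_{a+c,2m}\qquad(0\le a,c\le m).
\end{equation}
Differentiation gives $(f^{(a)},f)=(-1)^m\delta_{a,2m}$ for $a\le2m$. So $f$ is its own dual curve, and $D^*=-D$.

It follows that $\Res(v\,Du)=0$ for $u,v\in W_x^-=U+z^{m+1}\cO$. Indeed, this holds by skew-adjointness if $u$ or $v$ lies in $U$, and by counting orders if both lie in $z^{m+1}\cO$. Thus $W_x^+=(W_x^-)^\circ$ and $P^+=P^-$.

Put $P\coloneqq P^++P^-$ in the projective case and $P\coloneqq P^+$ in the spherical case. In both cases $\rho\coloneqq\deg P$ satisfies
\begin{equation}
\label{eq:rho}
 \chi=\rho+(1-g)\dim\fg,\qquad \rho\ge e/2\quad\text{if }g\ge1.
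\end{equation}

Let $\Ob(\psi)$ be the space of operators $E:L\to L\otimes K^N$ of order at most $N-2$ such that $EW_x^-\subset W_x^+$ for all $x$. In the spherical case we also require $E^*=-E$.

\begin{prop}[Obstructions as scalar operators]
\label{prop:obstruction}
One has $h^1(\psi^*TX)+\dim\coker\Theta\le\dim\Ob(\psi)\le b$.
\end{prop}

\begin{proof}
If $E\in\Ob(\psi)$ has order $N-j$, its leading coefficient lies in $H^0(K^j)$ by Lemma~\ref{lem:orders}. This proves the second inequality.

Consider closed $\fg$-valued one-forms $\omega$ with $\omega^{1,0}$ in $\cF^{-1}$ and $\omega^{0,1}$ in $\cF^{-2}$, modulo $\dd\,\Gamma(\cF^{-2})$. The quotient contains $H^0(K\otimes\cF^{-1})=H^1(\psi^*TX)^*$, because $H^0(\cF^{-2})=0$. An element of $(\coker\Theta)^*$ is represented by a $(0,1)$-form $\omega_1$ with values in $\cF^{-2}$ such that $\int\operatorname{tr}(\sigma\,\partial\omega_1)=0$ for all $\sigma\in H^0(\fg/\cF^0)$. By Serre duality, $\partial\omega_1=-\bar\partial\omega_0$ for some $\omega_0\in\Omega^{1,0}(\cF^{-1})$, and $\omega_0+\omega_1$ is closed. So the quotient has dimension at least $h^1(\psi^*TX)+\dim\coker\Theta$. We embed it in $\Ob(\psi)$.

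Locally, subtract from $\omega$ the differential of a section of $\cF^{-2}$ to obtain a holomorphic form $\dd s$. Then
\begin{equation}
\label{eq:s-prime}
 s'V_k=0,\qquad s'V_{k+1}\subset V_k,\qquad s'V\subset V_{k+1}.
\end{equation}
In particular, $s'V_{a+1}\subset V_a$ for all $a$. For a function $u$, define the covector $\lambda_u$ by $\lambda_u(f^{(a)})=u^{(a)}$, $0\le a\le n$. Let $\zeta$ be a primitive of $\lambda_u\circ s'$, and set $Eu\coloneqq D\bigl(\zeta(f)\bigr)$. We have
\[
 \zeta(f)^{(i)}=\zeta(f^{(i)})+\sum_{a<i}\bigl(\lambda_u(s'f^{(a)})\bigr)^{(i-1-a)},
\]
and $\lambda_u(s'f^{(a)})$ involves at most $a-1$ derivatives of $u$. Since $Df=0$, it follows that $E$ is a differential operator of order at most $N-2$. It is determined by the identity $Ef=D(sf)$. The function $s$ is unique up to a constant and a holomorphic section of $\cF^{-2}$, and neither changes $D(sf)$. Thus $E$ is globally defined and depends only on the class of $\omega$.

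Next we claim that
\begin{equation}
\label{eq:description}
 W_x^-=\{\lambda(f):\lambda\in\cO\otimes V^*,\ \lambda'|_{V_k}=0\}.
\end{equation}
Choose coordinates on $V$ in which $f_a$ has order $e_a$. Given $u\in z^k\cO$, solve $\sum_{a\le k}\lambda_af_a^{(i)}=u^{(i)}$ for $0\le i\le k$. Cramer's rule gives $\ord\lambda_a\ge k-e_a\ge0$, and differentiation gives $\lambda'|_{V_k}=0$. Elements of $U$ correspond to constant $\lambda$. Conversely, let $\lambda$ be as in \eqref{eq:description}, with $\lambda(0)=0$. Solving $\sum_a\lambda_a'f_a^{(i)}=0$, $0\le i<k$, for $\lambda_0',\dots,\lambda_{k-1}'$ gives $\ord\lambda_a'\ge k-e_a$ for $a<k$. Hence $\lambda(f)\in z^k\cO$, which proves the claim.

Let $u=\lambda(f)$ be as in \eqref{eq:description}. Then $\lambda_u=\lambda$ on $V_{k+1}$. By \eqref{eq:s-prime}, $\zeta'=\lambda\circ s'$ is holomorphic and vanishes on $V_k$. So $\zeta(f)\in W_x^-$ and $Eu\in W_x^+$.

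In the spherical case $s$ is skew, and $(sf)^{(a)}=sf^{(a)}$ for $a\le m$. Thus $f+\varepsilon sf$ satisfies \eqref{eq:Gram} modulo $\varepsilon^2$. Its operator $D-\varepsilon E$ is skew-adjoint, and so $E^*=-E$.

Finally, suppose that $E=0$. After subtracting a constant matrix from $s$, we have $sf=0$. The identity $sf^{(a+1)}=(sf^{(a)})'-s'f^{(a)}$ gives, by induction, $sV_{k+1}=0$ and $sV\subset V_{n-1}$. Suppose that $sV\subset V_a$ with $k<a<n$. For constant $v$, both $sv$ and $(sv)'$ lie in $V_a$, so $sv\in V_{a-1}$. Hence $sV\subset V_k$. Thus $\omega$ has local primitives with values in $\operatorname{Hom}(V/V_{k+1},V_k)$. They are unique by fullness, so they patch. Projecting to $\fg$, we find $\omega\in\dd\,\Gamma(\cF^{-2})$.
\end{proof}

\section{Dimension, index and Jacobi fields}
\label{sec:main}

We begin by showing that obstructed maps are rare. The dimension formulas and the index formulas are then read off from Lemma~\ref{lem:expected} and Proposition~\ref{prop:hessian}.

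\subsection{The obstructed locus}

For $g=0$ there are no obstructed maps, by Proposition~\ref{prop:obstruction}. In this subsection we assume $g\ge1$.

\begin{prop}[Size of the obstructed locus]
\label{prop:locus}
There are constants $c,C_1>0$, depending only on $n$, such that the obstructed maps form a subvariety of $\cM$ of dimension at most $\chi-ce+C_1g$.
\end{prop}

We first compactify the data of Section~\ref{subsec:scalar}. They are obtained from $\psi$ by algebraic operations, so they vary algebraically on the strata of a finite stratification of $\cM$. Fix the line bundles $L$ and $B_0$, and hence all the $B_i$.

For $E\in\Ob(\psi)$, the operator $\widehat E\coloneqq\tau_+\circ E\circ\tau_-$ preserves holomorphic germs. It therefore has holomorphic coefficients and belongs to a fixed finite-dimensional space $\mathcal D$. Let $\cY$ be the closure of the constructible set of points
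\[
 y=\bigl([\tau_-],[\tau_+],\tau_-U,[\widehat E]\bigr)\in
 \PP H^0(B_0)\times\PP H^0(B_N)\times\operatorname{Gr}_N\bigl(H^0(B_1)\bigr)\times\PP\mathcal D
\]
arising from $\psi\in\cM$ and $0\ne E\in\Ob(\psi)$. We call these points \emph{genuine}. Every point of $\cY$ is a limit of genuine points. Let $\pi$ be the projection forgetting $[\widehat E]$.

Each $y\in\cY$ determines divisors $P^\pm$ and $P$, an $N$-dimensional space $U$, its monic operator $D$, and a nonzero operator $E$ up to scale. In the spherical case $E^*=-E$, so $E$ has odd order. Taking for $f$ a basis of $U$, we define $\Psi_i$ by \eqref{eq:Psi}. By continuity, $\Psi_i$ is holomorphic and $\Psi_N$ is a multiple of $\tau_+$.

The Wronski map on the Grassmannian is finite, since it is an everywhere defined linear projection of the Pl\"ucker embedding. The Wronskian of $\tau_-U$ is $\tau_+\tau_-^{\,n}$. Hence
\begin{equation}
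\label{eq:finite}
 \text{the map }\pi(y)\longmapsto P\text{ is finite on }\pi(\cY).
\end{equation}

For $1\le i\le n$, put $T_i(x,x_1)\coloneqq\Psi_i(x)\wedge\Psi_{N-i}(x_1)$. We need three properties of these kernels.
\begin{enumerate}
\item[(T1)] The leading term of $T_i$ along the diagonal is a nonzero constant times $(x-x_1)^{i(N-i)}\tau_+\tau_-$. This is the confluent Vandermonde expansion.
\item[(T2)] If $v\in\bigwedge^iV$ is nonzero and decomposable, then $v\wedge\Psi_{N-i}\not\equiv0$. Indeed, it is $\tau_-$ times the Wronskian of $N-i$ independent elements of $U$.
\item[(T3)] In the spherical case, when one variable is fixed, $T_m$ is either zero or has an even divisor in the other. At genuine points this is the spinor identity following \eqref{eq:cell}, and it is a closed condition.
\end{enumerate}

A pair of lattices $W^\pm$ at $x$ is \emph{adapted} to $y$ if
\[
 DW^-\subset W^+,\qquad EW^-\subset W^+,\qquad \alpha(W^\pm),\beta(W^\pm)\le\mult_xP^\pm,
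\]
and, in the spherical case, $W^+=(W^-)^\circ$. By Lemma~\ref{lem:orders}, the orders of the elements of $U$ then form the set $S(W^-)\setminus(S(W^+)+N)$. Summing them gives
\begin{equation}
\label{eq:difference}
 |W^+|-|W^-|=\ord_x(\tau_+/\tau_-)=\mult_xP^+-\mult_xP^-.
\end{equation}
An adapted pair is \emph{exact} if $|W^\pm|=\mult_xP^\pm$. We say that $y$ is \emph{tame at $x$} if it has an exact pair there such that $\alpha(W^+)+\beta(W^-)$ is at most the order of $E$.

\begin{lem}[Adapted pairs]
\label{lem:adapted}
Let $y\in\cY$ and $x\in\Sigma$.
\begin{enumerate}
\item[(i)] There is an adapted pair at $x$. In particular, the leading coefficient $q$ of $E$ is a holomorphic differential.
\item[(ii)] If $\mult_xP\le1$, then every adapted pair at $x$ is exact.
\item[(iii)] If $y$ is tame at $x$, then $\Psi_i(x)\ne0$ for some $1\le i\le n$. In the spherical case, $\Psi_m(x)\ne0$.
\end{enumerate}
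\end{lem}

\begin{proof}
(i) Suppose that $y_t\to y$, and choose adapted pairs for $y_t$ at all points of a small disc about $x$. After passing to a subsequence, Lemma~\ref{lem:limits} gives limit lattices $W^\pm$ with the required bounds on $\alpha$ and $\beta$. The operators converge away from $x$, so $D$ and $E$ map the Laurent polynomials in $W^-$ into $W^+$. They also map germs of large order into $W^+$. In the spherical case, orthogonality passes to the limit, being expressed by contour integrals. So the limit pair is adapted. Now take the $y_t$ to be genuine.

(ii) Outside $P$ both lattices are trivial. At a simple point of $P$ in the projective case, one lattice is trivial and \eqref{eq:difference} applies. At a simple point in the spherical case, $|W^+|=|W^-|\le1$. If both weights were zero, the orders of $U$ would be $0,\dots,n$, and $\Psi_m$ would have a simple zero at $x$. Its leading Taylor coefficient is decomposable. By (T2), $T_m(\cdot,x_1)$ would then have a simple zero for general $x_1$, contrary to (T3).

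(iii) Write $\alpha=\alpha(W^+)$ and $\beta=\beta(W^-)$, so that $\alpha+\beta\le N-2$. Let $\beta\le i\le N-\alpha$. The first $i$ elements of $S(W^-)$ are less than $N-\alpha$, so they are orders of elements of $U$. The Wronskian of these elements has order $-|W^-|=-\ord_x\tau_-$. Hence $\Psi_i(x)\ne0$. We may take $i=\beta+1$, and in the spherical case, where $\alpha=\beta<m$, we may take $i=m$.
\end{proof}

The next lemma is the key step. Tameness survives the arrival of one further point of $P$, unless the leading coefficient vanishes.

\begin{lem}[Persistence of tameness]
\label{lem:persistence}
Let $y_t\to y$ in $\cY$, and let $p\in\Sigma$. Suppose that $E_t$ and $E$ have the same order $\nu$, that $q(p)\ne0$, and that $\mult_pP\le\mult_pP_t+1$. If every $y_t$ is tame at $p$, then so is $y$.
\end{lem}

\begin{proof}
Take a small disc about $p$ whose closure contains no zero of $q$ and no other point of $P$. For large $t$, the divisor $P_t$ has at most one further point in the disc, and that point is simple. Use the tame pair of $y_t$ at $p$ and an adapted pair at the further point. Both are exact. Let $W^\pm$ be a limit pair, as in the preceding proof.

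In the coordinate $w=\int_pq_t^{1/(N-\nu)}$, both $D_t$ and $E_t$ are monic. By Lemma~\ref{lem:weight},
\[
 \frac1{2\pi\mathrm i}\oint w\bigl(\kappa(D_t)-\kappa(E_t)\bigr)\,\dd w
 =-\frac{N-\nu}2\sum_x\bigl(|W^+_{t,x}|+|W^-_{t,x}|\bigr).
\]
The sum equals $\mult_p(P^++P^-)$, by exactness. The coordinates and the operators converge on the contour. Applying Lemma~\ref{lem:weight} to the limit, we obtain $|W^+|+|W^-|=\mult_p(P^++P^-)$. Together with \eqref{eq:difference}, this shows that the limit pair is exact.

In the projective case, the further point contributes at most one to $\alpha(W^+)+\beta(W^-)$. So this sum is at most $\nu+1$, by Lemma~\ref{lem:limits}. In the spherical case, the further point contributes at most two. But the sum for $y_t$ at $p$ is even and $\nu$ is odd, so the same bound holds. Equality is excluded by \eqref{eq:forbidden}.
\end{proof}

\begin{lem}[Large families are not everywhere tame]
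\label{lem:forcing}
Let $p\in\Sigma$, and let $Z\subset\pi(\cY)$ be closed and irreducible, with $\dim Z>\frac nN\rho+2^N$. There is a closed irreducible $Z^*\subset Z$ of codimension at most $2^N$ such that no point of $\cY$ over $Z^*$ is tame at $p$.
\end{lem}

\begin{proof}
Let $Z_1\subset Z$ be closed and irreducible, and suppose that $\Psi_i(p)$ vanishes nowhere on $Z_1$. By (T1) and \eqref{eq:finite}, $[T_i]$ defines a finite morphism from $Z_1$ to a projective space. By (T2), the linear projection $T_i\mapsto T_i(p,\cdot)$ is defined on its whole image. Hence $[T_i(p,\cdot)]$ defines a finite morphism $Z_1\to\PP H^0(B_{N-i})$.

In the projective case, \eqref{eq:degrees} gives $\dim Z_1\le\deg B_{N-i}\le\frac nN\rho$. In the spherical case with $i=m$, the image consists of even divisors of degree $2d$, by (T3). So $\dim Z_1\le d\le\rho/2\le\frac nN\rho$.

Thus $\Psi_i(p)$ has a zero on every $Z_1$ of larger dimension. It is a section of a vector bundle of rank $\binom Ni$, so its zero locus has codimension at most $\binom Ni$. Impose $\Psi_i(p)=0$ successively for $i=1,\dots,n$ in the projective case, and for $i=m$ in the spherical case. Lemma~\ref{lem:adapted}(iii) completes the proof.
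\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:locus}]
Let $Y$ be an irreducible component of the obstructed locus. Fixing $L$ and $B_0$ costs at most $2g$ dimensions, and $U$ determines $\psi$ up to $\operatorname{GL}(V)$. By Proposition~\ref{prop:obstruction}, for a suitable choice of $L$ and $B_0$ there is a closed irreducible $Z_{\mathrm{in}}\subset\pi(\cY)$ with
\begin{equation}
\label{eq:initial}
 \dim Z_{\mathrm{in}}\ge\dim Y-2g-N^2.
\end{equation}

For a closed irreducible $Z\subset\pi(\cY)$, let $P_Z$ be the fixed part of $P$ on $Z$. By \eqref{eq:finite},
\[
 \delta(Z)\coloneqq\rho-\deg P_Z-\dim Z\ge0.
\]
A \emph{lift} of $Z$ is a closed irreducible $\widehat Z\subset\cY$ with $\pi(\widehat Z)=Z$. Since $\pi$ is proper, lifts exist, and every closed irreducible subset of $Z$ has a lift inside $\widehat Z$. Starting from $Z_{\mathrm{in}}$, we repeat the following step as long as $\dim Z>\frac nN\rho+2^N$.

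Let $\nu$ be the order of $E$ at a general point of $\widehat Z$, and let $q$ denote the coefficient of $\partial^\nu$ on all of $\widehat Z$. Choose $p$ such that $p\notin P$ and $q(p)\ne0$ at a general point of $\widehat Z$. Such a point is tame at $p$. Take $Z^*$ from Lemma~\ref{lem:forcing}, and write $\mu(Z)\coloneqq\mult_pP_Z$.

We construct a chain
\[
 Z=Z_0\supset Z_1\supset\dots\supset Z_s\supset Z_{s+1}=Z^*.
\]
If $\mu(Z_a)<\mu(Z^*)$, the condition $\mult_pP>\mu(Z_a)$ is the vanishing of a nonzero section of a line bundle on $Z_a$. Let $Z_{a+1}$ be a component of this divisor containing $Z^*$. Stop when $\mu(Z_s)=\mu(Z^*)$, and choose nested lifts $\widehat Z_a\subset\widehat Z$. Then at least one of the following holds:
\begin{enumerate}
\item[(A)] $\mu(Z_{a+1})\ge\mu(Z_a)+2$ for some $a<s$;
\item[(B)] $q(p)$ vanishes identically on some $\widehat Z_a$.
\end{enumerate}
Indeed, suppose that both fail. A general point of $\widehat Z_{a+1}$ is a limit of general points of $\widehat Z_a$, and Lemma~\ref{lem:persistence} applies. By induction, a general point of $\widehat Z_{s+1}$ is tame at $p$. This contradicts the choice of $Z^*$.

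In case (A), replace $\widehat Z$ by $\widehat Z_{a+1}$. Each divisor in the chain lowers the dimension by one and raises $\mu$ by at least one, so $\delta$ decreases by at least one. In case (B), replace $\widehat Z$ by $\widehat Z_a$. Then $\delta$ increases by at most $2^N$. In either case $\dim Z$ drops by at most $2^N$.

Each step of type (B) lowers the generic order of $E$ or gives $q$ a new fixed zero. For $\nu=N-j$, a nonzero $q\in H^0(K^j)$ has $j(2g-2)$ zeros. Since $E\ne0$ on $\cY$, there are at most $2N^2g$ steps of type (B). Put $\delta_0\coloneqq\rho-\dim Z_{\mathrm{in}}\ge\delta(Z_{\mathrm{in}})$. Since $\delta\ge0$, there are at most $\delta_0+2^{N+1}N^2g$ steps of type (A). The process therefore stops, and then
\[
 \rho-\delta_0-2^N\bigl(\delta_0+2(2^N+1)N^2g\bigr)\le\frac nN\rho+2^N.
\]
Hence $(2^N+1)\delta_0\ge\rho/N-C_2g$, with $C_2$ depending only on $n$. Combining this with \eqref{eq:rho} and \eqref{eq:initial} proves the proposition.
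\end{proof}

\subsection{The dimension of the moduli space}
\label{subsec:dimension}

\begin{proof}[Proof of Theorems~\ref{thm:sphere} and~\ref{thm:projective}]
By Proposition~\ref{prop:locus}, we can choose $C$ so that, for $e\ge C(g+1)$, the obstructed locus has dimension at most $\chi-\max(2,e/C)$. By Lemma~\ref{lem:expected}, every component of $\cM$ then contains unobstructed points and has dimension $\chi$. So $\cM$ is a local complete intersection which is smooth in codimension one. It is normal by Serre's criterion.

It remains to prove nonemptiness in the spherical case. A curve in the cell \eqref{eq:cell} is horizontal precisely when
\[
 \dd t_{ij}=\tfrac12(a_i\,\dd a_j-a_j\,\dd a_i).
\]
In that case $\dd v_i=\bigl(\epsilon_0-\sum_ja_j\bar\epsilon_j\bigr)\dd a_i$. If $1,a_1,\dots,a_m$ are linearly independent, this formula shows that no nonzero constant vector annihilates every $V_m(x)$. The curve is then full.

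Take a nonconstant meromorphic function $R$ of degree at most $g+1$, and a point $p$ where $R$ is finite and unramified. For a meromorphic function $\Phi$, put
\[
 a_i\coloneqq R^i\quad(i<m),\qquad a_m\coloneqq(\dd/\dd R)^{m-1}\Phi.
\]
For $i,j<m$, we take $t_{ij}$ to be a multiple of $R^{i+j}$. Integration by parts gives $t_{im}$ as a linear combination of $\Phi,\dots,(\dd/\dd R)^{m-1}\Phi$ with coefficients in $\C[R]$. Every Pfaffian involving the index $m$ is again such a combination, with coefficients of degree bounded in terms of $m$.

Require $\Phi$ to vanish at the poles and ramification points of $R$, to an order which makes all these combinations holomorphic there. By Riemann--Hurwitz, the divisor of required zeros has degree at most $C_3(g+1)$, with $C_3=C_3(m)$. By Riemann--Roch, for every $\ell\ge C_3(g+1)+2g+1$ there is such a $\Phi$ whose only pole is at $p$, of order exactly $\ell$.

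The resulting curve is full, because $a_m$ has a pole at $p$. Its degree $d$ is the degree of the polar divisor of the vector of Pfaffians. The point $p$ contributes $\ell+m-1$. The poles of $R$ contribute an amount independent of $\Phi$, bounded by a constant multiple of $g+1$. After enlarging $C$, every $d\ge C(g+1)$ therefore occurs.
\end{proof}

\begin{remark}
Let $\Sigma$ be hyperelliptic, and let $d\ge m(m+1)$ be even. Composing the double covering with the linearly full two-spheres of degree $d/2$, which exist by \cite{Barbosa}, gives a family of dimension $d+m^2$. This exceeds $\chi$ when $d<m^2g$. So the hypothesis of Theorem~\ref{thm:sphere} has the right order of growth in $g$.
\end{remark}

\subsection{Index, nullity and integrability}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
For $\xi\in\Gamma(\fg_1)$, choose $\sigma=\xi+\eta$ as in Proposition~\ref{prop:hessian}, and put $\Pi\xi\coloneqq\Theta\sigma\in H^0(K\otimes\fg_2)$. Then $Q\ge0$ on $\ker\Pi$, so the index of $Q$ is at most $\iota$. For holomorphic $\sigma$ we have $Q(\xi)=-\|\Theta\sigma\|^2$. So the index is at least the rank of $\Theta$ on holomorphic sections, which is $\iota-\dim\coker\Theta$.

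Polarizing Proposition~\ref{prop:hessian} shows that $\sigma\mapsto\xi$ maps $\ker\Theta\subset H^0(\fg/\cF^0)$ into the kernel of $Q$. This map is injective. Indeed, if $\xi=0$, then $\eta$ is constant, and $\eta^*\in H^0(\cF^{-2})=0$.

Conversely, let $\xi$ lie in the kernel of $Q$. Pairing with holomorphic sections shows that $\Pi\xi$ is orthogonal to their image under $\Theta$. If $\Pi\xi=0$, then $\|\bar\partial\sigma\|^2=Q(\xi)=0$, so $\sigma\in\ker\Theta$. The nullity of $Q$ therefore lies between $\dim\ker\Theta$ and $\dim\ker\Theta+\dim\coker\Theta$. Since
\[
 \dim\ker\Theta=\chi+h^1(\psi^*TX)+\dim\coker\Theta,
\]
part (a) follows from Proposition~\ref{prop:obstruction}.

For (b), the exceptional set is the obstructed locus, whose codimension was bounded in Section~\ref{subsec:dimension}. Let $\psi$ be unobstructed. The preceding argument gives $\Ind(\phi)=2\iota$ and identifies the Jacobi kernel with $\ker\Theta$. By Lemma~\ref{lem:expected}, this is the tangent space of $\cM$ at a smooth point. So $\Nul(\phi)=2\chi$, and every Jacobi field is integrable.

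Suppose in addition that $\phi$ is an immersion, and let $\operatorname{pr}$ be the orthogonal projection onto the line spanned by $A_z$. The Hessians of energy and area differ by a constant multiple of $\|\operatorname{pr}\nabla_{\bar z}\xi\|^2$ \cite{EjiriMicallef}. In the normalization of $Q$ the constant is one, because the area Hessian vanishes on tangential fields. Moreover, $\mathsf A^*\eta\perp A_z$. The area Hessian is therefore
\[
 \|(1-\operatorname{pr})\bar\partial\sigma\|^2-\|\Theta\sigma\|^2.
\]
The same argument shows that its complex index is $\iota$. It also shows that its kernel consists of the $\sigma$ such that
\[
 \Theta\sigma=0,\qquad \bar\partial\sigma=\mu A
\]
for some Beltrami differential $\mu$.

Every $\mu$ occurs. The second equation can be solved because $H^1(\psi^*TX)=0$. Then $\Theta\sigma$ is holomorphic, since $[A_z,A_z]=0$, and it can be cancelled because $\Theta$ is onto. Modulo tangential fields, the kernel thus has complex dimension
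\[
 \chi-h^0(K^{-1})+h^1(K^{-1})=\chi+3g-3.
\]

Finally, let $\Sigma$ vary in its Kuranishi family. Since $\psi$ is unobstructed, the space of horizontal maps from the fibres is smooth over the base at $\psi$. The pairs $(\sigma,\mu)$ above are its first-order deformations. Hence every normal Jacobi field is the normal component of the velocity of a family of minimal immersions.
\end{proof}

\appendix
\section{Lattice calculations}
\label{app:lattices}

This appendix contains the proofs of Lemmas~\ref{lem:orders}, \ref{lem:weight} and~\ref{lem:limits}.

\begin{proof}[Proof of Lemma~\ref{lem:orders}]
Write $S^\pm=S(W^\pm)$ and
\[
 E=\sum_{i\le w}z^{-i}p_i(z\partial),
\]
where the $p_i$ are polynomials of degree at most $\nu$ and $p_w\ne0$. If $u\in W^-$ has order $s$ and $p_w(s)\ne0$, then $Eu$ has order $s-w$. So $p_w$ vanishes on $S^-\setminus(S^++w)$. The normalization in the definition of a lattice gives
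\[
 \#\bigl(S^-\setminus(S^++w)\bigr)=w+\#\bigl((S^++w)\setminus S^-\bigr).
\]
Hence $w\le\deg p_w\le\nu$, and $\ord q\ge\nu-w\ge0$.

If $q(0)\ne0$, then $w=\nu$. Equality forces $S^++\nu\subset S^-$ and determines the roots of $p_\nu$. In particular, $\nu-\alpha(W^+)\in S^-$. Since $\beta(W^-)-1\notin S^-$, this gives \eqref{eq:forbidden}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
For large $M$, choose a complement of $z^M\cO$ in $W^+$, and let $G$ be the monic operator of order $M$ annihilating it. Its coefficients are ratios of Wronskians, so $G$ lowers orders by at most $M$. Thus $GW^+\subset\cO$. The Wronskian of the complement has order $-|W^+|$, so $G_1\equiv|W^+|/z$ modulo $\cO$.

Apply the same construction to $(W^-)^\circ$ and take the monic formal adjoint. This gives a monic operator $H$ of order $M$ with $H\cO\subset W^-$ and $H_1\equiv-|W^-|/z$. The operators $GDH$ and $GEH$ preserve $\cO$, so their coefficients are holomorphic.

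For monic operators $F$ and $J$ of orders $a$ and $c$, one has
\[
 (FJ)_1=F_1+J_1,\qquad (FJ)_2=F_2+J_2+F_1J_1+aJ_1'.
\]
Consequently $\kappa(FJ)=\kappa(F)+\kappa(J)+\frac12(aJ_1'-cF_1')$. Since $G$ and $H$ have the same order,
\[
 \kappa(GDH)-\kappa(GEH)=\kappa(D)-\kappa(E)+\frac{N-\nu}2(H_1-G_1)'.
\]
The left side is holomorphic, and $(H_1-G_1)'\equiv(|W^+|+|W^-|)/z^2$ modulo $\cO$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:limits}]
Put $u_t\coloneqq\prod_x(z-x)^{\beta(W_{t,x})}$ and $v_t\coloneqq\prod_x(z-x)^{\alpha(W_{t,x})}$. Division with remainder by $u_tv_t$ gives
\[
 W_t=v_t^{-1}R_t\oplus u_t\cO(\Delta),
\]
where $R_t$ is a $\beta_*$-dimensional space of polynomials of degree less than $\alpha_*+\beta_*$. Pass to a subsequence along which $R_t\to R$ in the Grassmannian. Then
\[
 W\coloneqq z^{-\alpha_*}R\oplus z^{\beta_*}\cO
\]
is a lattice satisfying (i) and (iii).

If $w_t\to w$ as in (ii), then $v_tw_t\to z^{\alpha_*}w$ on all of $\Delta$, by the maximum principle. The remainders modulo $u_tv_t$ converge by Hermite's integral formula. Hence $w\in W$.
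\end{proof}

\end{document}
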